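\documentclass[12pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{\textsc{Hiding the Forbidden Fruit:\\ The Complexity of Implementation\\ via Backward Induction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A long-standing problem in implementation theory is to find a usable description of the social choice functions that finite games of perfect information can implement. We show that, for general finite environments, no efficiently checkable description exists. Deciding implementability via backward induction is EXPTIME-complete for every fixed number $n\geq 2$ of agents, even when the function is constant outside one state. This excludes polynomial-time conditions without any unproved hypothesis. The proof turns a choice reversal, which also appears in Boissonnet and Ghersengorin's model of the \emph{forbidden fruit effect}, into a rewritable memory. We give two applications: the smallest implementing mechanism can have doubly exponential size, and two linear orders on eleven elements define an algebra with an EXPTIME-complete subpower membership problem.
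\end{abstract}

\newpage

``Life can only be understood backwards; but it must be lived forwards.''

\hspace*{\fill} S{\o}ren Kierkegaard

\bigskip

\noindent Taking turns is a common way to reach a collective decision. Parties strike names from a list of arbitrators, and one official draws up a shortlist from which another appoints. Such procedures are finite games of perfect information. They need no lotteries or fines, and with strict preferences backward induction predicts a unique outcome. The question of which rules they can implement grew out of the work of \citet{F69} and \citet{M79}. \citet{HS92} gave necessary and sufficient conditions, but no condition that can be checked efficiently has been found. For the neighboring problem of majority voting on agendas, such a condition does exist: building on a conjecture of \citet{ST96}, \citet{H12} showed that a test on pairs of states suffices. One might hope for a similar answer when the agents move individually.

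An example shows where the difficulty lies. Suppose agent 1 ranks three options as $y\succ_1x\succ_1z$, and agent 2 ranks them as $x\succ_2z\succ_2y$. Agent 2 can either take $z$ or let agent 1 choose between $x$ and $y$. She takes $z$, although both agents prefer $x$. If $y$ is withdrawn, the outcome becomes $x$. This is the reversal through which \citet{BG25} model the forbidden fruit effect, with their two criteria assigned to two people. For a designer, it means that an attractive option can be placed in a mechanism and then \emph{hidden} behind another option. It may determine the outcome in one state while staying hidden in a second. The option that hides it may in turn have to be hidden in a third.

We show that these chains of concealment can carry out any computation that takes exponential time. As a result, deciding whether a social choice function is implementable via backward induction is EXPTIME-complete as soon as there are two agents (Theorem \ref{thm:main}). Hence no necessary and sufficient condition can be checked in polynomial time (Corollary \ref{cor:time}). The one-agent problem is easy, so this classifies the problem for every number of agents.

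Section \ref{sec:model} states the result and explains the construction. Section \ref{sec:discussion} discusses its scope and the related literature. Section \ref{sec:applications} applies it to the size of mechanisms (Theorem \ref{thm:size}) and to a membership problem in algebra (Proposition \ref{prop:smp}). The proofs are in the appendices.

\section{Implementation via Backward Induction}\label{sec:model}

\subsection{Framework}

An \textbf{environment} consists of a finite set $X$ of options, a finite set $\Theta$ of states, agents $1,\dots,n$, and a linear order $\succsim_i^\theta$ on $X$ for each agent $i$ and state $\theta$. A \textbf{social choice function} is a map $f:\Theta\to X$.

A \textbf{mechanism} is a finite rooted tree in which each terminal node carries an option and each other node belongs to an agent. An option may appear at many terminal nodes, or at none. In state $\theta$, the \emph{outcome} of a terminal node is its option. The outcome of a node of agent $i$ is the $\succsim_i^\theta$-best outcome of its children.

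\begin{definition}
A social choice function $f$ is \textbf{implementable via backward induction} (in short, \textbf{implementable}) if there is a mechanism whose root has outcome $f(\theta)$ in every state $\theta$.
\end{definition}

For two functions $f,f'$, let $(f\vee_if')(\theta)$ be the $\succsim_i^\theta$-better of $f(\theta)$ and $f'(\theta)$. We use the same symbol for the mechanism in which agent $i$ chooses between two given mechanisms. In computational statements, the input lists all the orders $\succsim_i^\theta$ and all the values of $f$. The following observation is standard.

\begin{proposition}\label{prop:closure}
The implementable functions form the smallest set that contains the constant functions and is closed under $\vee_1,\dots,\vee_n$. Each is implemented by a binary tree of height at most $|X|^{|\Theta|}$, and implementability can be decided in exponential time.
\end{proposition}

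\subsection{Forbidden Fruits and Types}

In a restriction-sensitive choice, a first order selects the best available option of each type, and a second order chooses among the selected options. \citet[Proposition 1]{BG25} show that the removal of an unchosen $y$ can switch the choice to $x$ exactly when $x$ and $y$ share a type, $y\succ_1x$, and $x\succ_2z\succ_2y$ for some $z$ of another type. On the menu $\{x,y,z\}$, this procedure is the mechanism $(x\vee_1y)\vee_2z$. Longer mechanisms cannot hide an option unless the same pattern is present.

\begin{proposition}\label{prop:fruit}
Fix a state. Some mechanism has an outcome that is Pareto dominated by one of its terminal options if and only if there are agents $i,j$ and options $x,y,z$ such that $y\succ_ix\succ_iz$ and $x\succ_jz\succ_jy$.
\end{proposition}

\paragraph{Example.} Let $X=\{x,z,y_1,\dots,y_k\}$ and $\Theta=\{0,1,\dots,k\}$. In state $0$, every $y_j$ satisfies $y_j\succ_1x\succ_1z$ and $x\succ_2z\succ_2y_j$. In state $j\geq1$, both agents rank $y_j$ first and $x$ second. Let $f(0)=z$ and $f(j)=x$ for $j\geq1$. A mechanism for $f$ must contain $x$ and cannot contain any $y_j$. Its outcome in state $0$ is then $x$, so $f$ is not implementable. Yet $f$ becomes implementable when any one state is deleted: by the constant $x$ if we delete state $0$, and by $(x\vee_1y_j)\vee_2z$ if we delete state $j$.

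\bigskip

To combine many reversals, we let each state sort the options into types. As in restriction-sensitive choice, comparisons within a type and across types follow separate orders. Here the order within types is shared by the agents, and the reversals take place across types. We use one fixed set $\mathcal T$ of eleven types, ranked as follows:
\begin{align}
\succ_1:&\qquad s_3\succ 3\succ s_2\succ 2\succ s_1\succ 1\succ 0\succ r_1\succ r_3\succ \star\succ\bot,\label{order1}\\
\succ_2:&\qquad 3\succ 2\succ 1\succ\star\succ 0\succ s_1\succ r_1\succ s_2\succ s_3\succ r_3\succ\bot.\label{order2}
\end{align}
We call $0,1,2,3$ \emph{levels}, $s_1,s_2,s_3$ \emph{screens}, and $r_1,r_3$ \emph{relays}. The agents agree on the levels. The screen $s_j$ plays the role of the forbidden fruit: for all levels $j'<j$,
\begin{equation}\label{eq:hide}
(j\vee_1s_j)\vee_2j'=j'.
\end{equation}

\begin{definition}
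A two-agent environment is \textbf{typed} if $X\subseteq\mathcal T^\Theta$ and, in each state $\theta$, agents 1 and 2 rank the options $x$ by their types $x(\theta)$ according to \eqref{order1} and \eqref{order2}, respectively. Ties are broken by one linear order on $X$, common to both agents and all states.
\end{definition}

In a typed environment, the \textbf{vector} of a node is the element of $\mathcal T^\Theta$ that records, for each state, the type of the node's outcome in that state. The vector of a terminal node is its option. The vector of a node of agent $i$ is the coordinatewise $\succsim_i$-maximum of its children's vectors. A vector is \textbf{attainable} if it is the vector of the root of some mechanism. The attainable vectors are thus the closure of $X$ under the coordinatewise operations $\vee_1$ and $\vee_2$.

\subsection{Main Result}

EXPTIME is the class of problems that can be decided in time $2^{p(|I|)}$ for some polynomial $p$, where $|I|$ is the length of the input. Completeness refers to polynomial-time many-one reductions.

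\begin{theorem}\label{thm:main}
For every fixed number $n\geq2$ of agents, deciding whether a social choice function is implementable via backward induction is EXPTIME-complete. With two agents, this remains true for typed environments and functions that are constant outside one state.
\end{theorem}

\begin{corollary}\label{cor:time}
There is $\varepsilon>0$ such that, for every $n\geq 2$, no algorithm decides implementability with $n$ agents in time $O(2^{|I|^\varepsilon})$. In particular, no necessary and sufficient condition can be checked in polynomial time.
\end{corollary}

With one agent, by contrast, $f$ is implementable if and only if $f(\theta)$ is that agent's favorite option in the range of $f$ in every state $\theta$.

\paragraph{Idea of the proof.} We treat the states as the registers of a machine, and we read a mechanism from its root toward its terminal nodes. The levels in a node's vector are the contents of the registers. A register of type $\star$ marks the instruction being executed. By \eqref{eq:hide}, a level can rise as we descend the tree, provided that a screen intervenes. We choose the options so that only the screens authorized by the current instruction can occur together with its mark. The reversal therefore writes to memory.

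A long computation must also erase. We arrange this by making the mark travel from register to register. The type $\star$ lies below every positive level for both agents, so a register that receives the mark loses its contents. The relays and the type $\bot$ make this transfer possible. Finally, the designer's choice among mechanisms supplies existential branching, and the need to specify every subgame supplies universal branching. A mechanism for $f$ must then contain an accepting computation of an alternating Turing machine.

\section{Discussion and Related Literature}\label{sec:discussion}

\subsection{Discussion of the Result}

\paragraph{Which characterizations are excluded.} Maskin monotonicity and no veto power \citep{M99} use a fixed number of quantifiers over states, agents and options. Any condition of this kind can be checked in polynomial time. So can a condition that asks for a chain of options linked by preference comparisons, or that deletes options one at a time by a polynomial-time test. By Corollary \ref{cor:time}, no finite combination of such conditions characterizes implementability. A characterization with a fixed number of additional quantifiers over sets of states or options could be checked in polynomial space, and so would imply $\mathrm{PSPACE}=\mathrm{EXPTIME}$.

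\paragraph{What the theorem does not cover.} The set of states is part of the input, and our environments contain only a small fraction of all preference profiles. The theorem applies to a designer who prescribes outcomes at listed profiles and asks whether some implementable rule on the unrestricted domain agrees with them. It gives no lower bound when the input is the full table of a rule on the unrestricted domain. Our hard functions are also not Pareto efficient, and our mechanisms use neither lotteries nor transfers. The theorem is therefore compatible with simple characterizations for special classes of rules or for richer mechanisms.

\subsection{Related Literature}

The closest earlier work is that of \citet{HS92}, on the same implementation problem, and that of \citet{ST96} and \citet{H12}, on agendas. \citet{DS93} connect majority voting on trees with implementation via backward induction. \citet{T06} describes the characterization problem as long-standing and studies voting trees with few candidates. We know of no earlier published lower bound on the complexity of deciding implementability via backward induction. Hardness results such as that of \citet{E26} concern the outcome of a given voting game, whereas we ask whether a suitable game exists.

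Other mechanisms lead to different theories. \citet{MR88}, \citet{AS90} and \citet{V07} study subgame perfect implementation when simultaneous moves are allowed. \citet{GP96} keep perfect information and obtain permissive results by asking only for virtual implementation.

In choice theory, \citet{XZ07} and \citet{BS13} ask which choice functions a game tree can explain. There the menu varies and the analyst is free to select the preferences. In our problem, the preferences are given and vary with the state. With \citet{BG25} we share the reversal \eqref{eq:hide} and the separation of comparisons within and across types. They use these to explain an individual's choices and do not consider implementation.

The simulation of alternating machines is the usual route to EXPTIME-hardness, and it rests on \citet{CKS81}. \citet{K08} proved that generating a given tuple by coordinatewise operations can be EXPTIME-complete, for operations designed for that purpose. Our operations must be maxima of linear orders, and there are only two of them. In particular, an operation always returns one of its arguments, so it cannot flag an illegal step with a new error symbol.

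\section{Applications}\label{sec:applications}

\subsection{The Size of Mechanisms}

Proposition \ref{prop:closure} bounds the height of a mechanism by an exponential and its number of terminal nodes by a double exponential. Both orders of growth are needed.

\begin{theorem}\label{thm:size}
For every $k\geq1$, there is a two-agent environment with $O(k)$ states and $O(k^8)$ options, and an implementable function $f$, such that every mechanism implementing $f$ has height at least $2^k$ and at least $2^{2^k}$ terminal nodes.
\end{theorem}

For these environments, Proposition \ref{prop:closure} gives a mechanism with height $2^{O(k\log k)}$ and $2^{2^{O(k\log k)}}$ terminal nodes. The lower bounds allow any number of actions at each node.

\subsection{Subpower Membership}

The \emph{subpower membership problem} of a fixed finite algebra asks whether a given tuple is generated by given tuples under the coordinatewise operations. It can be solved in polynomial time for semilattices and for lattices \citep[see][]{BMS19}. This covers the maximum of one linear order, and the maxima of two opposite linear orders. It is EXPTIME-complete for the algebras constructed by \citet{K08} and \citet{S17}. Our construction shows that the maxima of two linear orders already reach this worst case.

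\begin{proposition}\label{prop:smp}
The subpower membership problem of the eleven-element algebra $(\mathcal T,\vee_1,\vee_2)$ is EXPTIME-complete.
\end{proposition}

\section*{Appendices}
\appendix

\section{Proofs of Section \ref{sec:model}}

\subsection{Proof of the Propositions}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:closure}}]
A choice among several subgames can be replaced by successive binary choices of the same agent, which gives the first claim. Let $W_0$ be the set of constant functions, and let $W_{d+1}$ consist of all $f\vee_if'$ with $f,f'\in W_d$ and $i\leq n$. These sets increase with $d$, and they stay constant once two consecutive sets coincide. There are $|X|^{|\Theta|}$ functions, so this happens within $|X|^{|\Theta|}$ rounds. Each round takes time polynomial in $|X|^{|\Theta|}$ and the length of the input.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:fruit}}]
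Given such a triple, the mechanism $(x\vee_iy)\vee_jz$ has outcome $z$. With two agents, $x$ dominates $z$, which proves the \emph{if} part.\footnote{Proposition \ref{prop:fruit} concerns two-agent environments, like the rest of its subsection. Its \emph{only if} part holds for any number of agents.} Conversely, suppose that a terminal option dominates the outcome $z$. On the path from that terminal node to the root, take the first node whose outcome $y$ does not dominate $z$. The preceding node has an outcome $x$ that does. The agent $i$ who moves satisfies $y\succ_ix\succ_iz$, so $y\neq z$. Since $y$ does not dominate $z$, some agent $j$ has $z\succ_jy$, and therefore $x\succ_jz\succ_jy$.
\end{proof}

\subsection{The Construction}\label{app:construction}

\paragraph{The machine.} A language is in EXPTIME if and only if it is accepted by an alternating Turing machine that uses polynomial space \citep{CKS81}. Fix such a machine and an input. After the usual normalizations, we may assume the following.
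\begin{itemize}
\item A configuration is a word $C\in\Sigma^N$, where $\Sigma$ is a fixed alphabet and $N$ is polynomial in the length of the input. Exactly one letter of $C$ carries the head and the control state. That letter, and $C$ with it, is \emph{existential}, \emph{universal} or \emph{accepting}.
\item Each $C$ has two successors $F_0(C)$ and $F_1(C)$, possibly equal. The $i$th letter of $F_e(C)$ is determined by $e$, $i$ and the letters of $C$ in cells $i-1,i,i+1$. A rejecting configuration is treated as an existential configuration whose successors are itself.
\item The initial configuration $C^0$ is existential, and $F_0(C^0)=F_1(C^0)$.
\end{itemize}
An \emph{accepting tree} for $C$ is a finite tree of configurations with root $C$ and accepting leaves. Each of its other nodes is either existential, with one successor as its only child, or universal, with two children given by $F_0$ and $F_1$. The input is accepted if and only if $C^0$ has an accepting tree.

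\paragraph{The registers.} Let $V=\{v_{i\gamma}\}$ and $V'=\{v'_{i\gamma}\}$ be indexed by cells $i\leq N$ and letters $\gamma\in\Sigma$, and let $m=8+2|V|$. The states, which we call \emph{registers}, are
\[
\Theta=\{\delta_0,\delta_1,\delta_2,\xi_0,\xi_1,\kappa,\kappa'\}\cup V\cup V'\cup\{c_1,\dots,c_m\}.
\]
The sets $V$ and $V'$ store configurations. We call $c_1,\dots,c_m$ \emph{counters}. A set of registers is \emph{on} in a vector $g$ if $g(w)\in\{1,2,3\}$ for each of its members $w$. We write $g[w:a]$ for $g$ with coordinate $w$ replaced by $a$, and similarly for several coordinates.

\paragraph{The program.} The program is a cycle with positions $0,\dots,2m-1$. Position $1$ has two \emph{lines}, $1_0$ and $1_1$, and every other position has one. Each line has a register as its \emph{holder}. In the order of the positions, the holders are
\begin{equation}\label{eq:cycle}
\delta_0,\quad \xi_e,\quad \delta_1,\quad V,\quad \kappa,\quad \xi_0,\quad \xi_1,\quad \delta_2,\quad \kappa',\quad V',\quad c_1,\dots,c_m.
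\end{equation}
Here $\xi_e$ holds line $1_e$, and $V$ and $V'$ stand for lists of their members. Thus $c_i$ holds position $m+i-1$. Only $\xi_0$ and $\xi_1$ hold two lines each.

The \emph{heirs} of a line are the holders at the next position, modulo $2m$. Line $0$ has the two heirs $\xi_0,\xi_1$, and every other line has one. The \emph{prize} of a line is $1$ for line $0$ and $3$ otherwise. The \emph{key} of a line is $\{\kappa\}$ for lines $1_0$ and $1_1$, is $\{\kappa'\}$ for the later lines held by $\xi_0$ and $\xi_1$, and is empty otherwise.

Each line also has \emph{raises}. A raise $(w,j,P)$ means ``if $P$ is on, raise $w$ to level $j$.'' The following raises are called \emph{ticks}:
\begin{itemize}
\item $(c_t,2,\emptyset)$ at position $t$, for $1\leq t\leq m$;
\item $(c_{t-m},1,\emptyset)$ at position $t$, for $m<t<2m$;
\item $(c_m,1,\{v_{i\gamma}\})$ at position $0$, for every $i$ and every existential letter $\gamma$.
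\end{itemize}
The remaining raises are:
\begin{itemize}
\item $(\kappa,1,\emptyset)$ at line $0$, and $(\kappa',1,\emptyset)$ at the line held by $\kappa$;
\item $(v'_{i\gamma},1,P)$ at line $1_e$, whenever $P\subseteq V$ specifies one letter for each existing cell among $i-1,i,i+1$, and these letters make $F_e$ write $\gamma$ in cell $i$;
\item $(v_{i\gamma},1,\{v'_{i\gamma}\})$ at the line held by $\delta_2$, for all $i$ and $\gamma$.
\end{itemize}

For a register $h$, consider all the lines that it holds. Its \emph{targets} are the registers raised by these lines. Its \emph{tests} are the registers in their keys and in the sets $P$ of their raises. They are located as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
$h$ & heirs & targets among & tests among\\ \hline
$\delta_0$ & $\xi_0,\xi_1$ & $c_m$, $\kappa$ & $V$\\
$\xi_0$ & $\delta_1,\xi_1$ & counters, $V'$ & $V$, $\kappa$, $\kappa'$\\
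$\xi_1$ & $\delta_1,\delta_2$ & counters, $V'$ & $V$, $\kappa$, $\kappa'$\\
$\kappa$ & $\xi_0$ & counters, $\kappa'$ & none\\
$\delta_2$ & $\kappa'$ & counters, $V$ & $V'$\\
any other & the next holder & one counter & none
\end{tabular}
\end{center}
In the last row, the counter is neither the holder nor the heir, because $m\geq3$. Hence:
\begin{enumerate}
\item[(D)] For every $h$, the heirs, the targets, the tests and $\{h\}$ are four pairwise disjoint sets.
\end{enumerate}

\paragraph{Running the program.} A \emph{stage} is a pair $\sigma=(\ell,Z)$ of a line and a \emph{memory} $Z\in\{0,1,2,3\}^\Theta$. A raise $(w,j,P)$ of $\ell$ is \emph{enabled} if $P$ is on in $Z$. Applying it replaces $Z(w)$ by $\max\{Z(w),j\}$. Let $Z^+$ result from applying all enabled raises, and let $Z^\circ$ result from applying those that are not ticks.

For an heir $u$, the program moves to the line $\ell_u$ held by $u$ at the next position, with memory $Z^+[u:0]$. When $\ell$ is line $0$ and $u=\xi_e$, we also allow the memory $Z^+[\xi_e:0,\xi_{1-e}:1]$. Let $Z^u$ denote this second memory when $\ell$ is line $0$, and $Z^+[u:0]$ otherwise. Write $\sigma^u=(\ell_u,Z^u)$.

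For a configuration $C$, let $Z_C$ equal $1$ on $v_{1C_1},\dots,v_{NC_N}$ and on $c_1,\dots,c_{m-1}$, and $0$ elsewhere. Let $\sigma_C=(0,Z_C)$. We call $\sigma_C$ universal or accepting when $C$ is, and we apply these words to no other stages. A stage is \emph{regular} if the program can reach it from some $\sigma_C$.

\begin{lemma}\label{lem:run}
If the program leaves $\sigma_C$ through $\xi_e$, it next reaches position $0$ at $\sigma_{F_e(C)}$. Every regular stage $(\ell,Z)$, with holder $h$ and prize $\pi$, has the following properties.
\begin{enumerate}[(i)]
\item $Z(h)=0$, and $\ell$ is the only line held by $h$ whose key is on in $Z$.
\item $Z^\circ(u)<\pi$ for every heir $u$, and $Z^\circ(w)<j$ for every tick $(w,j,P)$ of $\ell$.
\item Some tick is enabled if and only if the stage is neither universal nor accepting.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow \eqref{eq:cycle}, recalling that a register is set to $0$ when it becomes the holder. Line $0$ sets $\kappa=1$, while $\kappa'=0$. Line $1_e$ writes $F_e(C)$ in $V'$. Next, $V$ and $\kappa$ are erased and $\kappa'$ is set to $1$. Then $\xi_0$ and $\xi_1$ are erased, and the line held by $\delta_2$ copies $V'$ to $V$. Finally, $\kappa'$ and $V'$ are erased.

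For $i<m$, the counter $c_i$ rises from $1$ to $2$ at position $i$, is erased on entering position $m+i-1$, and returns to $1$ at position $m+i$. The counter $c_m$ rises from $0$ to $1$ at position $0$ if $C$ is existential. It rises to $2$ at position $m$ and is erased on entering position $2m-1$. No register ever reaches level $3$, and $Z_C(\xi_0)=Z_C(\xi_1)=0$. All the claims follow.
\end{proof}

\paragraph{The options.} A vector $g\in\mathcal T^\Theta$ is \emph{basic} if it has one of the four forms below. In each form, every register not assigned another type has a level. In (B2)--(B4), $\ell$ is a line with holder $h$ and prize $\pi$ whose key is on in $g$.
\begin{enumerate}
\item[(B1)] At most one register has a screen.
\item[(B2)] $g(h)=\star$, and at least one of the following holds: an heir of $\ell$ has level at least $\pi$; $w$ has level at least $j$ for a tick $(w,j,P)$ of $\ell$; $\ell$ is line $0$ and $\{v_{i\gamma}\}$ is on for some $i$ and some accepting letter $\gamma$.
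\item[(B3)] $g(h)=\star$, an heir of $\ell$ has level at least $\pi$, and $g(w)=s_j$ for a raise $(w,j,P)$ of $\ell$ with $P$ on.
\item[(B4)] $g(h)=\bot$, and $g(u)=r_\pi$ for an heir $u$ of $\ell$.
\end{enumerate}
Define
\[
\tau=Z_{C^0}[\delta_0:\star,\ \xi_0:s_1],\qquad
\bar x=Z_{C^0}[\xi_0:s_1],\qquad
\hat x=Z_{C^0}[\delta_0:\star,\ \xi_0:1].
\]
The vectors $\bar x$ and $\hat x$ are basic, of forms (B1) and (B2). Let $X$ consist of $\bar x$, $\hat x$ and all basic vectors with at most eight coordinates different from $0$. Break ties with $\bar x$ first and $\hat x$ second. This defines a typed environment with $|\Theta|=O(N)$ and $|X|=O(N^8)$, which can be written down in polynomial time. The social choice function is
\[
f(\delta_0)=\hat x,\qquad f(\theta)=\bar x\quad\text{for }\theta\neq\delta_0.
\]

\subsection{Supporting Lemmas}

\begin{lemma}\label{lem:basic}
Every basic vector is attainable. Moreover, $f$ is implementable if and only if $\tau$ is attainable.
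\end{lemma}

\begin{proof}
Let $g$ be basic. Its form is witnessed by a set $S$ of at most seven registers, outside which $g$ has only levels. The largest case is (B3), which involves $h$, an heir, $w$, the key and $P$. For each $\theta$, the vector that agrees with $g$ on $S\cup\{\theta\}$ and is $0$ elsewhere belongs to $X$. The coordinatewise $\succsim_1$-maximum of these options is $g$.

The type of $f(\theta)$ in state $\theta$ is $\tau(\theta)$, so a mechanism that implements $f$ has vector $\tau$. Conversely, suppose that a mechanism $\Gamma$ has vector $\tau$. Then so does $\Gamma\vee_1\hat x$, because $s_1\succ_11$. Its outcome in state $\delta_0$ is $\hat x$, the best option of type $\star$ in that state. Now consider $(\Gamma\vee_1\hat x)\vee_2\bar x$. In state $\delta_0$ its outcome is still $\hat x$, because $\star\succ_20$. In every other state, the two outcomes compared have the same type, and $\bar x$ wins the tie.
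\end{proof}

The next lemma shows that the mark controls which screens can be used. Say that $h$ \emph{permits} $(w,j)$ in $g$ if some line held by $h$ has its key on in $g$ and satisfies one of two conditions: $w$ is an heir of the line and $j$ is at most its prize; or the line has a raise $(w,j',P)$ with $j\leq j'$ and $P$ on in $g$.

\begin{lemma}\label{lem:permit}
Let $g$ be attainable and let $h$ be a register.
\begin{enumerate}[(i)]
\item If $g(h)=\bot$, then no other register has a screen, $\star$ or $\bot$.
\item If $g(h)\in\{\star,\bot\}$ and $g(w)$ is $s_j$ or $r_j$, then $h$ permits $(w,j)$ in $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both agents rank $\bot$ last. Every terminal option of a mechanism with vector $g$ therefore has $\bot$ at $h$, and so has form (B4) with holder $h$. Outside $h$, such options have only levels and relays. The same is then true of $g$.

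(ii) The claim holds for basic vectors by their definition. Suppose that it holds for attainable vectors $g'$ and $g''$, and let $g=g'\vee_ig''$ satisfy the hypothesis.

Let $i=2$. One of the two vectors, say $g'$, agrees with $g$ at $h$. We have $g'(w)\precsim_2g(w)$, and $g'(w)\neq\bot$ by (i). By \eqref{order2}, $g'(w)$ is $s_{j'}$ or $r_{j'}$ for some $j'\geq j$. Hence $h$ permits $(w,j)$ in $g'$. The positive levels are at the top of $\succsim_2$, so every set that is on in $g'$ is on in $g$. Thus $h$ permits $(w,j)$ in $g$.

Let $i=1$. Since $\star$ and $\bot$ are the two lowest types in \eqref{order1}, both $g'(h)$ and $g''(h)$ lie in $\{\star,\bot\}$. One of the vectors, say $g'$, agrees with $g$ at $w$, so $h$ permits $(w,j)$ in $g'$. Let $v$ be a test of $h$ with a positive level in $g'$. By (D), $v$ is neither an heir nor a target of $h$. The claim for $g''$ then shows that $g''(v)$ is not a screen. Therefore $g(v)$ is a positive level. It follows again that $h$ permits $(w,j)$ in $g$.
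\end{proof}

A vector is \emph{bounded by} a memory $Z$ if each register $w$ that has a level has level at most $Z(w)$. Let $\sigma=(\ell,Z)$ be a regular stage with holder $h$, and let $u$ be an heir of $\ell$. A node with vector $g$ is
\begin{itemize}
\item \emph{at $\sigma$} if $g(h)=\star$ and $g$ is bounded by $Z^\circ$;
\item \emph{leaving $\sigma$ through $u$} if $g(h)=\star$, $g(u)$ is a screen or a relay, and $g$ is bounded by $Z^u$.
\end{itemize}

\begin{lemma}\label{lem:descent}
Let $\sigma$ be regular and not accepting. In any mechanism:
\begin{enumerate}[(i)]
\item A node at $\sigma$ has a child that is at $\sigma$ or leaving $\sigma$. If $\sigma$ is universal and no child is at $\sigma$, then two distinct children are leaving $\sigma$, one through $\xi_0$ and one through $\xi_1$.
\item A node leaving $\sigma$ through $u$ has a child that is leaving $\sigma$ through $u$ or is at $\sigma^u$.
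\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma=(\ell,Z)$ have holder $h$ and prize $\pi$, and let $g$ be the vector of the node. By (D), the memories $Z^\circ$ and $Z^u$ agree with $Z$ on the tests of $h$. A set of tests that is on in $g$ is therefore on in $Z$. By Lemma \ref{lem:run}(i), no line held by $h$ other than $\ell$ has its key on in $g$. Lemma \ref{lem:permit}(ii) now gives:
\begin{enumerate}
\item[(S)] If $g(w)=s_j$, then either $w$ is an heir of $\ell$ and $j\leq\pi$, or $\ell$ has an enabled raise $(w,j',P)$ with $j\leq j'$.
\end{enumerate}

\emph{The node is not terminal.} Otherwise $g$ has form (B2) or (B3) for the line $\ell$. For a node at $\sigma$, this contradicts Lemma \ref{lem:run}(ii) or the assumption that $\sigma$ is not accepting. For a node leaving $\sigma$, it is impossible because these forms have no relay and have screens only at targets, which are not heirs.

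In what follows, we use that each child's vector is coordinatewise at most $g$ in the mover's order, and that at each register some child agrees with $g$.

\emph{Agent 2 moves.} Take a child that agrees with $g$ at $h$. By \eqref{order2}, it has a positive level only where $g$ has a level at least as high, so it satisfies the same bound as $g$. If the node is at $\sigma$, so is the child. If the node is leaving through $u$, the child has a screen, a relay or $\bot$ at $u$. Lemma \ref{lem:permit}(i) excludes $\bot$, so the child is also leaving through $u$.

\emph{Agent 1 moves.} Every child has $\star$ or $\bot$ at $h$. By Lemma \ref{lem:permit}(i), a child that has a screen anywhere has $\star$ at $h$. By \eqref{order1}, a child can have a level $j\geq1$ at $w$ only if $g(w)$ is $j'$ or $s_{j'}$ for some $j'\geq j$. Together with (S), this shows that every child satisfies the bound $Z^u$ at all registers other than $u$. In part (i) this holds for every heir $u$, and in part (ii) it holds for the given $u$.

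For (i), let $E$ be the set of registers $w$ such that $g(w)=s_j$ with $j>Z^\circ(w)$. If $E$ is empty, a child that agrees with $g$ at $h$ is at $\sigma$. If $E$ is nonempty and some child agrees with $g$ on all of $E$, that child is at $\sigma$. In the remaining case, $|E|\geq2$. By (S), each member of $E$ is an heir or the target of an enabled tick. All ticks of $\ell$ have the same target, so $E$ contains an heir. For each heir $u\in E$, a child that agrees with $g$ at $u$ is leaving $\sigma$ through $u$. If $\sigma$ is universal, no tick is enabled, so $E=\{\xi_0,\xi_1\}$. The two children so obtained are distinct, because no child agrees with $g$ on all of $E$.

For (ii), suppose first that $g(u)$ is a screen. A child that agrees with $g$ at $u$ is then leaving $\sigma$ through $u$. Suppose next that $g(u)$ is a relay, and take a child that agrees with $g$ at $h$. By \eqref{order1} and Lemma \ref{lem:permit}(i), it has a relay or $\star$ at $u$. In the first case it is leaving $\sigma$ through $u$. In the second case it has $\star$ at the holder of $\sigma^u$ and is bounded by $Z^u$, so it is at $\sigma^u$.
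\end{proof}

\begin{lemma}\label{lem:tree}
If a node of a mechanism is at $\sigma_C$, then $C$ has an accepting tree whose height and number of leaves are at most those of the subtree rooted at that node.
\end{lemma}

\begin{proof}
We use induction on the height of the subtree. If $C$ is accepting, the one-node tree suffices. Otherwise, descend through nodes at $\sigma_C$ until no child is at $\sigma_C$. By Lemma \ref{lem:descent}(i), some child is leaving through some $\xi_e$. If $C$ is universal, there are distinct such children for $e=0$ and $e=1$.

Apply Lemma \ref{lem:descent} repeatedly below each of these children. Each application moves down the finite tree, and no stage at a position other than $0$ is accepting. We therefore pass through the successive stages of the cycle and, by Lemma \ref{lem:run}, reach a node at $\sigma_{F_e(C)}$. The induction hypothesis gives an accepting tree for $F_e(C)$. Attach one such tree below $C$ if $C$ is existential, and both if it is universal. In the universal case they come from disjoint subtrees of the mechanism, so both bounds hold.
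\end{proof}

The last lemma builds a mechanism for one stage from mechanisms for the next.

\begin{lemma}\label{lem:build}
Let $\sigma=(\ell,Z)$ be regular and not accepting, with holder $h$ and prize $\pi$. Suppose that either
\begin{enumerate}[(a)]
\item $\sigma$ is not universal, $u$ is an heir, and $Z^+[u:\star]$ is attainable; or
\item $\sigma$ is universal, $u=\xi_0$, and $Z^{\xi_e}[\xi_e:\star]$ is attainable for $e=0,1$.
\end{enumerate}
Then $Z[h:\star,u:s_\pi]$ and $Z[h:\star]$ are attainable.
\end{lemma}

\begin{proof}
Basic vectors are attainable by Lemma \ref{lem:basic}. By (D), all memories below agree with $Z$ on $h$ and on its tests. They therefore vanish at $h$ and have the key of $\ell$ on.

\emph{Step 1: passing the mark.} In case (a), let $u'=u$ and $Y=Z^+[u:0]$. In case (b), let $u'=\xi_e$ and $Y=Z^{\xi_e}$, for either $e$. Then $Y(u')=0$, and $Y[u':\star]$ is attainable by assumption. The vector $Y[h:\star]$ has form (B2): in case (a) a tick has been applied, and in case (b) the other heir has level $1=\pi$. By \eqref{order1} and \eqref{order2},
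\begin{align*}
Y[h:\star,u':\star]&=Y[h:\star]\vee_2Y[u':\star],\\
Y[h:\star,u':r_\pi]&=Y[h:\star,u':\star]\vee_1Y[h:\bot,u':r_\pi],\\
Y[h:\star,u':s_\pi]&=Y[h:\star,u':r_\pi]\vee_2Y[u':s_\pi].
\end{align*}
The last vectors in the second and third lines have forms (B4) and (B1). Hence $Y[h:\star,u':s_\pi]$ is attainable. In case (a), this vector is $Z^+[h:\star,u:s_\pi]$. In case (b), we obtain the same vector as
\[
\Big(Z^+[h:\star,\xi_0:s_1,\xi_1:1]\vee_1Z^+[h:\star,\xi_0:1,\xi_1:s_1]\Big)\vee_2Z^+[\xi_0:s_1].
\]

\emph{Step 2: hiding the raises.} We return from $Z^+$ to $Z$ one register at a time. Let $U$ be a memory with $Z\leq U\leq Z^+$, and let $w$ satisfy $U(w)=Z(w)<Z^+(w)=j$. Then $\ell$ has an enabled raise $(w,j,P)$, and $w\notin\{h,u\}$. The reversal \eqref{eq:hide} gives
\[
U[h:\star,u:s_\pi]=\Big(U[h:\star,u:s_\pi,w:j]\vee_1U[h:\star,u:\pi,w:s_j]\Big)\vee_2U[u:s_\pi].
\]
The second and third vectors on the right have forms (B3) and (B1). So the left side is attainable whenever the first vector on the right is. Starting from Step 1 and treating each raised register in turn, we find that $Z[h:\star,u:s_\pi]$ is attainable.

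\emph{Step 3: removing the screen.} The memory $Z$ has form (B1), and $Z[h:\star]=Z[h:\star,u:s_\pi]\vee_2Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Membership in EXPTIME follows from Proposition \ref{prop:closure}. It suffices to prove hardness for two agents: further agents can be given the preferences of agent 1, which leaves the implementable functions unchanged. The construction of Appendix \ref{app:construction} takes polynomial time. By Lemma \ref{lem:basic}, it remains to show that $\tau$ is attainable if and only if the machine accepts.

\begin{proof}[Necessity of acceptance]
The root of a mechanism with vector $\tau$ is at $\sigma_{C^0}$. By Lemma \ref{lem:tree}, $C^0$ has an accepting tree.
\end{proof}

\begin{proof}[Sufficiency of acceptance]
We show by induction on the height of an accepting tree for $C$ that $Z_C[\delta_0:\star]$ is attainable. If $C$ is accepting, this vector has form (B2).

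Otherwise, let $F_e(C)$ be a child of the root. Run the program from $\sigma_C$ through $\xi_e$, giving $\xi_{1-e}$ level $0$ if $C$ is existential and level $1$ if $C$ is universal. By Lemma \ref{lem:run}, the run reaches $\sigma_{F_e(C)}$, and $Z_{F_e(C)}[\delta_0:\star]$ is attainable by induction. Apply Lemma \ref{lem:build}(a) to the stages of this run at positions $2m-1,\dots,1$, in that order. It shows that the memory at position $1$, with $\star$ at $\xi_e$, is attainable. For $\sigma_C$, this gives hypothesis (a) of Lemma \ref{lem:build} if $C$ is existential. If $C$ is universal, it holds for both $e$ and gives hypothesis (b). The induction is complete.

Now suppose that $C^0$ has an accepting tree. It is existential and its two successors coincide, so we may take $e=0$ in the last step. Lemma \ref{lem:build} then also shows that $Z_{C^0}[\delta_0:\star,\xi_0:s_1]=\tau$ is attainable.
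\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:time}}]
By the time hierarchy theorem \citep{HS65}, some language in EXPTIME cannot be decided in time $2^{O(k)}$ on words of length $k$. There is a constant $d$ such that, for each fixed $n$ and all large $k$, our reduction maps such words to inputs of length at most $k^d$. Take $\varepsilon=1/d$.
\end{proof}

\section{Proofs of Section \ref{sec:applications}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:size}}]
Take a deterministic machine that makes one initial step, runs through all values of a $k$-bit counter on $N=O(k)$ cells using at least $2^k$ further steps, and then accepts. Let $F_0=F_1$ be its transition map. Declare the initial configuration existential and all intermediate configurations universal. The unique accepting tree has height at least $2^k$ and at least $2^{2^k}$ leaves.

The construction of Appendix \ref{app:construction} gives an environment with $O(k)$ states and $O(k^8)$ options. By Appendix \ref{app:main}, $f$ is implementable. The root of any implementing mechanism has vector $\tau$ and is therefore at $\sigma_{C^0}$. Lemma \ref{lem:tree} gives both lower bounds.
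\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:smp}}]
The closure of a set of tuples can be computed in exponential time, as in Proposition \ref{prop:closure}. The algebra $(\mathcal T,\vee_1,\vee_2)$ does not depend on the machine or its input. By Appendix \ref{app:main}, $X$ generates $\tau$ if and only if the machine accepts.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abreu and Sen(1990)]{AS90} Abreu, D. and A. Sen (1990). Subgame perfect implementation: A necessary and almost sufficient condition. \emph{Journal of Economic Theory} 50, 285--299.

\bibitem[Boissonnet and Ghersengorin(2025)]{BG25} Boissonnet, N. and A. Ghersengorin (2025). Grabbing the forbidden fruit: Restriction-sensitive choice. arXiv preprint.

\bibitem[Bossert and Sprumont(2013)]{BS13} Bossert, W. and Y. Sprumont (2013). Every choice function is backwards-induction rationalizable. \emph{Econometrica} 81, 2521--2534.

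\bibitem[Bulatov et~al.(2018)]{BMS19} Bulatov, A., P. Mayr and \'A. Szendrei (2018). The subpower membership problem for finite algebras with cube terms. arXiv:1803.08019.

\bibitem[Chandra et~al.(1981)]{CKS81} Chandra, A., D. Kozen and L. Stockmeyer (1981). Alternation. \emph{Journal of the ACM} 28, 114--133.

\bibitem[Dutta and Sen(1993)]{DS93} Dutta, B. and A. Sen (1993). Implementing generalized Condorcet social choice functions via backward induction. \emph{Social Choice and Welfare} 10, 149--160.

\bibitem[Elkind(2026)]{E26} Elkind, E. (2026). Subgame-perfect Nash equilibria of plurality voting with abstention: A PSPACE-completeness result for restricted ballots. arXiv:2609.24292.

\bibitem[Farquharson(1969)]{F69} Farquharson, R. (1969). \emph{Theory of Voting}. Yale University Press.

\bibitem[Glazer and Perry(1996)]{GP96} Glazer, J. and M. Perry (1996). Virtual implementation in backwards induction. \emph{Games and Economic Behavior} 15, 27--32.

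\bibitem[Hartmanis and Stearns(1965)]{HS65} Hartmanis, J. and R. Stearns (1965). On the computational complexity of algorithms. \emph{Transactions of the American Mathematical Society} 117, 285--306.

\bibitem[Herrero and Srivastava(1992)]{HS92} Herrero, M. and S. Srivastava (1992). Implementation via backward induction. \emph{Journal of Economic Theory} 56, 70--88.

\bibitem[Horan(2012)]{H12} Horan, S. (2012). Implementation by agenda voting. \emph{Proceedings of COMSOC 2012}.

\bibitem[Kozik(2008)]{K08} Kozik, M. (2008). A finite set of functions with an EXPTIME-complete composition problem. \emph{Theoretical Computer Science} 407, 330--341.

\bibitem[Maskin(1999)]{M99} Maskin, E. (1999). Nash equilibrium and welfare optimality. \emph{Review of Economic Studies} 66, 23--38.

\bibitem[Moore and Repullo(1988)]{MR88} Moore, J. and R. Repullo (1988). Subgame perfect implementation. \emph{Econometrica} 56, 1191--1220.

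\bibitem[Moulin(1979)]{M79} Moulin, H. (1979). Dominance solvable voting schemes. \emph{Econometrica} 47, 1337--1351.

\bibitem[Shriner(2017)]{S17} Shriner, J. (2017). Hardness results for the subpower membership problem. arXiv:1707.08244.

\bibitem[Srivastava and Trick(1996)]{ST96} Srivastava, S. and M. Trick (1996). Sophisticated voting rules: The case of two tournaments. \emph{Social Choice and Welfare} 13, 275--289.

\bibitem[Trick(2006)]{T06} Trick, M. (2006). Small binary voting trees. \emph{Proceedings of COMSOC 2006}.

\bibitem[Vartiainen(2007)]{V07} Vartiainen, H. (2007). Subgame perfect implementation: A full characterization. \emph{Journal of Economic Theory} 133, 111--126.

\bibitem[Xu and Zhou(2007)]{XZ07} Xu, Y. and L. Zhou (2007). Rationalizability of choice functions by game trees. \emph{Journal of Economic Theory} 134, 548--556.

\end{thebibliography}

\end{document}
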